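\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Return times and entropy in all amenable groups]{Return times, recurrence densities and entropy for all countable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Wyner--Ziv and Ornstein--Weiss, a typical pattern on a cube of $m$ sites, in an ergodic $\Z^d$-process of entropy $h$, first recurs in a window of about $2^{hm}$ sites. Hochman extended this, together with a uniform estimate for the density of recurrences, to amenable groups which have windows with special covering properties.

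We show that every countably infinite amenable group has a F\o lner sequence of windows along which both results hold for all finite-valued ergodic processes. We also ask which windows work. The lower bound for the density exponent holds exactly when the maximal operator of the windows is bounded on every $\ell^p$, $p>1$. The two upper bounds follow from recurrence estimates with an arbitrarily small power saving, and in abelian groups these estimates are necessary. Finally, when $h>0$, a recurrence which overlaps the original pattern is eventually a period of the whole realization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Wyner and Ziv \cite{WZ} and Ornstein and Weiss \cite{OW93} showed that the entropy of an ergodic process is the exponential growth rate of the recurrence time of its initial blocks. The case of $\Z^d$ is treated in \cite{OW02}.

Hochman \cite{H} posed the problem for amenable groups, with one sequence $\{F_k\}$ giving the shapes of the patterns and another, $\{W_n\}$, giving the windows in which they are sought. He proved in general that patterns do not return too early. His other bounds assume that the windows are (quasi-)filling or (quasi-)incompressible, which are conditions of Besicovitch type. Such windows were found in groups with an element of infinite order and in locally finite groups. F\o lner windows were found in groups of polynomial growth, in locally finite groups and, for return times only, in $\Z^\infty$.

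Three questions close \cite{H}: whether overlapping repetitions may be counted, whether all groups have filling or incompressible sequences, and whether the hypotheses of the lower bound for densities can be weakened. We answer the first and third. We do not decide the second, but we prove for every amenable group the theorems for which those sequences were wanted. As far as we know, the results of \cite{H} were the best available on these problems.

\subsection{Notation and preliminaries}
Throughout, $G$ is a countably infinite amenable group with identity $1$, F\o lner sets are almost invariant on the left, and logarithms are to base $2$. For a finite set $\Sigma$, the group acts on $\Sigma^G$ by $(gx)(f)=x(fg)$. A \emph{process} is an ergodic invariant probability measure $P$ on $\Sigma^G$, and $h$ is its entropy. We write $x(E)$ for the restriction of $x$ to $E$, and $I_E(x)=-\log P\{x':x'(E)=x(E)\}$.

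A \emph{shape sequence} is a F\o lner sequence $\{F_k\}$ which is tempered, that is, $|\bigcup_{j<k}F_j^{-1}F_k|\le C_F|F_k|$, and whose sizes $m_k=|F_k|$ satisfy $m_k/\log k\to\infty$. Thus $\sum 2^{-\eta m_k}<\infty$ for all $\eta>0$. A \emph{window sequence} is a sequence of finite sets $1\in W_1\subseteq W_2\subseteq\cdots$ with $|W_n|\to\infty$.

We use three standard results.
\begin{itemize}
\item Along a shape sequence the pointwise ergodic theorem holds for all probability preserving actions, and $I_{F_k}/m_k\to h$ almost surely \cite{L}.
\item For every $\eta>0$, all sufficiently invariant finite sets $E$ satisfy $\E\bigl|I_E-h|E|\bigr|\le\eta|E|$ (the Shannon--McMillan theorem, \cite{K}).
\item $G$ can be partitioned into right translates of finitely many finite sets, each as invariant as we please \cite{DHZ}.
\end{itemize}

Call $w\in G$ a \emph{repetition} of $x(F_k)$ if $(wx)(F_k)=x(F_k)$. It is \emph{overlapping} if $F_kw$ meets $F_k$, that is, if $w\in F_k^{-1}F_k$, and \emph{disjoint} otherwise. Let $N_{k,n}(x)$ be the number of repetitions in $W_n$, including $w=1$, and let $N'_{k,n}(x)$ be the number of disjoint ones. Put $T_k=\min\{|W_n|:N'_{k,n}>0\}$, with $\min\emptyset=\infty$, and
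\begin{align*}
T_*&=\liminf_k\frac{\log T_k}{m_k},&
T^*&=\limsup_k\frac{\log T_k}{m_k},\\
U_*&=\liminf_k\,\inf_n\frac1{m_k}\log\frac{|W_n|}{N'_{k,n}},&
U^*&=\limsup_k\,\sup_n\frac1{m_k}\log\frac{|W_n|}{N_{k,n}}.
\end{align*}
These are the four exponents of \cite{H}. There the repetitions are required to be mutually disjoint, which changes the counts by a factor of at most $m_k^2$. Since $N'_{k,n}\ge N_{k,n}-m_k^2$ and $|W_n|\to\infty$, we always have $U_*\le U^*$. Our main result is the following.

\begin{thm}\label{main}
Every countably infinite amenable group $G$ has a window sequence, which is a F\o lner sequence with union $G$, such that for every shape sequence and every process,
\[T_*=T^*=U_*=U^*=h\qquad\text{almost surely.}\]
It also has an increasing tempered F\o lner sequence which, used both as shapes and as windows, gives $U_*=U^*=h$ almost surely for every process.
\end{thm}

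This rests on new criteria for the individual bounds, which we state next.

\subsection{Return times}
Fix a window sequence $W=\{W_n\}$.

\begin{defn}
A \emph{threshold} is a function $d$ from a finite set of indices to $(0,\infty)$. A subset $A$ of a $G$-space is \emph{$d$-thin} if for every $y\in A$ there is an $n\in\dom d$ with
\[\#\{w\in W_n:wy\in A\}\le d(n).\]
Let $\alpha(d)$ be the supremum of the measures of $d$-thin sets in probability preserving actions of $G$. If $\dom d=\{n\}$ and $d(n)=t$, we write $\alpha_n(t)$.

Let $s(W)$ be the supremum of the $s\in(0,1)$ for which there is a $c>0$ with
\[\alpha_n(|W_{n+1}|^s)\le|W_{n+1}|^{-c}\quad\text{for all large }n.\]
Put $s(W)=0$ if there is no such $s$.
\end{defn}

We call $W$ \emph{centralized} if some infinite abelian subgroup of $G$ commutes with every element of $\bigcup W_n$. This is automatic when $G$ is abelian, or when the windows lie in an abelian subgroup.

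\begin{thm}\label{thmT}
\begin{enumerate}
\item[(a)] For every shape sequence and process, almost surely $T_*\ge h$ and, if $s(W)>0$, $T^*\le h/s(W)$.
\item[(b)] If $W$ is centralized and $b<1/s(W)$, there are a shape sequence and a process with $h>0$ and $T^*\ge bh$ almost surely.
\end{enumerate}
\end{thm}

The inequality $T_*\ge h$ is \cite[Theorem 1.2]{H}. The rest shows that for centralized windows the return time theorem holds universally if and only if $s(W)=1$.

The exponent $c$ does not appear in the conclusion. A union bound over the $2^{hm_k}$ typical patterns, as in \cite{H}, needs $\alpha_n(1)\le|W_n|^{-1+o(1)}$. Here any power saving is enough, and this is what makes Theorem \ref{main} possible. It also has consequences in $\Z$.

\begin{cor}\label{powers}
Let $r\ge2$ and $W_n=\{0,1,2^r,\dots,n^r\}\subseteq\Z$. Then $T_*=T^*=h$ almost surely for all shape sequences and processes if and only if, for some $c>0$, subsets of $\{1,\dots,N\}$ with no positive $r$-th power as a difference have size $O(N^{1-c})$.
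\end{cor}

Recent preprints give such bounds for squares \cite{O1}, for all $r$ \cite{O2}, and by another method for cubes \cite{F}. Granting them, the Ornstein--Weiss theorem holds along the $r$-th powers. Nothing proved here depends on those preprints.

The first question of \cite{H} is answered as follows. Call $w$ a \emph{period} of $x$ if $wx=x$.

\begin{thm}\label{overlap}
Let $h>0$. For almost every $x$ the group of periods is finite, and for all large $k$ every overlapping repetition of $x(F_k)$ is a period.
\end{thm}

Suppose that $h>0$ and that $T_k$ and $U_*$ are redefined by counting all repetitions $w\ne1$. If $\bigcup W_n$ contains no nontrivial period of $x$, nothing changes for large $k$. This is almost surely the case when $G$ is torsion-free. Otherwise the new $T_k$ is bounded. The second case does occur, for example for processes over $\Z\times\Z/2$ on which the second factor acts trivially. The finiteness of the group of periods is due to Weiss; see \cite{M}.

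\subsection{Recurrence densities}

\begin{defn}
Let $p(W)$ be the infimum of the $p>0$ for which there is a $C$ such that
\begin{equation}\label{max}
\#\{g\in G:|W_ng\cap A|\ge\lambda|W_n|\text{ for some }n\}\le C\lambda^{-p}|A|
\end{equation}
for all finite $A\subseteq G$ and $0<\lambda\le1$. We say that $W$ satisfies a \emph{minimal inequality} if there are $C,c>0$ such that
\begin{equation}\label{min}
\mu\bigl\{y\in A:\#\{w\in W_n:wy\in A\}\le\tau|W_n|\text{ for some }n\bigr\}\le C\tau^c
\end{equation}
for every action on a probability space $(Y,\mu)$ preserving $\mu$, every measurable $A$ and every $\tau>0$.
\end{defn}

Taking $A=\{1\}$ shows that $p(W)\in[1,\infty]$. By Marcinkiewicz interpolation, $p(W)=1$ if and only if the maximal operator of $W$ is bounded on $\ell^p(G)$ for all $p>1$.

Let $d_{\tau,M}(n)=\tau|W_n|$ for $n\le M$. Then \eqref{min} says that $\alpha(d_{\tau,M})\le C\tau^c$ for all $M$. In particular,
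\begin{equation}\label{slow}
\text{a minimal inequality and }\frac{\log|W_{n+1}|}{\log|W_n|}\to1\text{ together imply }s(W)=1.
\end{equation}

\begin{thm}\label{thmUup}
\begin{enumerate}
\item[(a)] If $W$ satisfies a minimal inequality, then $U^*\le h$ almost surely for every shape sequence and process.
\item[(b)] If $W$ is centralized and satisfies no minimal inequality, then $U^*=\infty$ almost surely for some shape sequence and process.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmUlow}
Let $W$ be any window sequence.
\begin{enumerate}
\item[(a)] For every shape sequence and process, $U_*\ge h/p(W)$ almost surely.
\item[(b)] Equality holds almost surely for some shape sequence and some process with $h>0$.
\end{enumerate}
\end{thm}

This settles the third question of \cite{H}: the bound $U_*\ge h$ holds universally exactly when $p(W)=1$. It holds for all tempered windows, and the interpolation sequences of \cite{H} are not needed. It fails for lacunary windows in $\Z$.

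Section \ref{s2} constructs the windows of Theorem \ref{main}, compares our hypotheses with those of \cite{H}, and gives the counterexamples for the three statements (b). Section \ref{s3} proves a coding principle and the upper bounds. Section \ref{s4} deduces the lower bounds and Theorem \ref{overlap} from the same principle. These two sections do not use Section \ref{s2}. Section \ref{s5} lists what remains open.

\section{Constructions, examples and counterexamples}\label{s2}

\subsection{Good windows in every group}
Choose $s_1,s_2,\ldots\in G$ with $s_{t+1}\notin S_tS_t^{-1}S_t$, where $S_t=\{s_1,\dots,s_t\}$. Then
\begin{equation}\label{sidon}
\text{each }w\ne1\text{ has at most two representations }w=s_is_j^{-1}.
\end{equation}
Indeed, $\max(i,j)$ must be the least $t$ with $w\in S_tS_t^{-1}$, and either index determines the other.

For return times alone, $W_n=S_nS_n^{-1}$ already works. If $A$ is thin for this window with threshold $t$, then Cauchy--Schwarz and \eqref{sidon} give
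\[\mu(A)^2\le n^{-2}\sum_{s,s'\in S_n}\mu(s^{-1}A\cap s'^{-1}A)\le\Bigl(\frac1n+\frac{2t}{n^2}\Bigr)\mu(A).\]
Since $|W_{n+1}|\le(n+1)^2$, it follows that $s(W)=1$.

For Theorem \ref{main} we must control all scales at once and obtain F\o lner sets. We first do this for weighted windows, and then replace the weights by random sets.

Let $G$ act on a $\sigma$-finite space $(Y,\mu)$, preserving $\mu$. For finitely supported $\kappa:G\to\mathbb R$ put $\A_\kappa f(y)=\sum_w\kappa(w)f(wy)$, and write $\A_V$ when $\kappa=1_V$. Let $u_K$ be the uniform probability on $K$, and put $\check\nu(g)=\nu(g^{-1})$ and $g\nu=\delta_g*\nu$. A \emph{chain} is a sequence $\nu_i=\sigma_1*\cdots*\sigma_i$, where the $\sigma_i$ are finitely supported probabilities.

The next lemma is Rota's martingale argument \cite{R}. For another use of Markov operators to control F\o lner averages, see \cite{CXZ}.

\begin{lem}\label{rota}
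Let $\{\nu_i\}$ be a chain and $\kappa_i=\nu_i*\check\nu_i$. Then $f\mapsto\sup_i|\A_{\kappa_i}f|$ is bounded on $L^p(\mu)$ for $p>1$. If $\mu$ is a probability, then $\mu\{y\in A:\A_{\kappa_i}1_A(y)\le\tau\text{ for some }i\}\le4\tau$.
\end{lem}

\begin{proof}
Take independent $\gamma_i$ with laws $\sigma_i$, and work on the product of $Y$ with their probability space. Put $y_i=(\gamma_1\cdots\gamma_i)^{-1}y$. The $\sigma$-algebras $\mathcal F_i$ generated by $y_i,\gamma_{i+1},\gamma_{i+2},\dots$ decrease. By invariance, $(y_i,\gamma_1,\gamma_2,\dots)$ has the same law as $(y,\gamma_1,\gamma_2,\dots)$. Hence $\E(f(y)\mid\mathcal F_i)=\A_{\nu_i}f(y_i)$. Averaging this over the $\gamma$'s, with $y$ fixed, gives $\A_{\kappa_i}f(y)$. The first claim now follows from the inequalities of Doob and Jensen.

Let $Z_i=\E(1_A(y)\mid\mathcal F_i)$. The event that $i$ is the largest index up to $M$ with $Z_i\le2\tau$ belongs to $\mathcal F_i$. Summing over $i$ and letting $M\to\infty$, we see that $\{y\in A,\ Z_i\le2\tau\text{ for some }i\}$ has measure at most $2\tau$. If $y\in A$ and $\A_{\kappa_i}1_A(y)\le\tau$, then by Markov's inequality this event has probability at least $1/2$ given $y$.
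\end{proof}

\begin{lem}\label{sample}
Let $\beta$ be a probability with support $B$, and let $K\ne\emptyset$ and $\Gamma$ be finite subsets of $G$. Suppose that $|B|,|K|\le t^{1/100}$, that $t^{1.9}\le L\le t^2/2$, and that $\|g\beta-\beta\|_1\le\eps$ and $\|gu_K-u_K\|_1\le\eps$ for $g\in\Gamma$. Put $\nu=\beta*u_{S_t}$. Then there is a finite set $V$ such that $|gV\setminus V|\le6\eps|\Gamma|L$ for $g\in\Gamma$, and such that in every action
\[\|L^{-1}\A_V-\A_{\nu*\check\nu}\|_{L^2\to L^2}\le6L^{-1/16}.\]
\end{lem}

\begin{proof}
Let $\omega=t^{-2}\sum\delta_{ss'^{-1}}$, summed over distinct $s,s'\in S_t$, and let $\kappa=\beta*\omega*\check\beta$. Then $\|\nu*\check\nu-\kappa\|_1=1/t$. By \eqref{sidon}, $q=L\kappa$ takes values in $[0,1]$.

Take independent variables $\zeta_u\in[0,1]$, $u\in G$, with $\Pr(\zeta_u>z)=(1-z)^{1/|K|}$. Then $\xi_w=\min_{u\in K^{-1}w}\zeta_u$ is uniform on $[0,1]$. Put $V=\{w:\xi_w<q(w)\}$.

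\emph{Invariance.} For $g\in\Gamma$, at most $\eps|K|$ points of $K^{-1}w$ lie outside $K^{-1}gw$. Hence
\[\Pr(\xi_w<z\le\xi_{gw})\le(1-z)\bigl(1-(1-z)^\eps\bigr)\le\eps z.\]
It follows that $\Pr(w\in V,\ gw\notin V)\le\eps q(w)+|q(w)-q(gw)|$. Summing over $w$ and $g$,
\begin{equation}\label{e1}
\E\sum_{g\in\Gamma}|gV\setminus V|\le2\eps|\Gamma|L.
\end{equation}

\emph{The norm.} For $b,b'\in B$ define an $S_t\times S_t$ matrix with zero diagonal by
\[M_{b,b'}(s,s')=\beta(b)\beta(b')\Bigl(\frac{1_V(w)}{q(w)}-1\Bigr),\qquad w=bs(b's')^{-1},\quad s\ne s'.\]
In any action we have
\[\langle(L^{-1}\A_V-\A_\kappa)f,f'\rangle=t^{-2}\sum_{b,b'}\sum_{s,s'}M_{b,b'}(s,s')\,\langle f\circ bs,\ f'\circ b's'\rangle.\]
So the norm of $L^{-1}\A_V-\A_\kappa$ is at most $X=t^{-1}\sum_{b,b'}\|M_{b,b'}\|$, where the matrix norm is the operator norm. Note that $X$ does not depend on the action.

Fix $M=M_{b,b'}$. Its entries have mean zero. They are bounded by $t^2/L\le t^{0.1}$, because $q(w)\ge L\beta(b)\beta(b')t^{-2}$. The variables $\xi_w$ and $\xi_{w'}$ involve disjoint sets of $\zeta$'s unless $w'\in KK^{-1}w$. By \eqref{sidon}, each entry therefore shares $\zeta$'s with at most $2|K|^2$ entries. In
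\[\operatorname{tr}\bigl((MM^{\mathsf T})^2\bigr)=\sum_{v_1,\dots,v_4\in S_t}M(v_1,v_2)M(v_3,v_2)M(v_3,v_4)M(v_1,v_4),\]
a term has mean zero unless its first factor shares a $\zeta$ with another factor. This leaves at most $6|K|^2t^3$ terms. Thus $\E\|M\|^4\le6|K|^2t^{3.4}$, and
\begin{equation}\label{e2}
\E X\le6^{1/4}|B|^2|K|^{1/2}t^{-0.15}\le6^{1/4}t^{-1/8}.
\end{equation}
With positive probability, neither of the variables in \eqref{e1} and \eqref{e2} exceeds three times the stated bound. Finally, $3\cdot6^{1/4}t^{-1/8}+1/t\le6L^{-1/16}$.
\end{proof}

\begin{prop}\label{exist}
There is a F\o lner window sequence with union $G$ which satisfies a minimal inequality, has $p(W)=1$, and has $|W_{n+1}|/|W_n|$ bounded.
\end{prop}

\begin{proof}
To make a chain more invariant we must convolve it with a F\o lner set whose size we do not control. We therefore run several chains, and let half of them supply windows while the others wait for the scale to catch up.

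Let $t_i=\lceil2^{1.05^i}\rceil$, and fix $J$ with $84\cdot1.05^{-J}\le1/200$. Then $\prod_{l\le i-J}t_l^2\le t_i^{1/200}$. Let $\Gamma_r$ consist of the first $r$ elements in an enumeration of $G$. We will choose finite sets $K_r$ and integers $a_1<a_2<\cdots$. An index $i\in[a_r,a_{r+1})$ has \emph{epoch} $r$ and \emph{type} $(r\bmod2,\ i\bmod J)$. For such $i$ set
\[\beta_i=\nu_i^-*u_{K_r},\qquad\nu_i=\beta_i*u_{S_{t_i}}.\]
Here $\nu_i^-=\nu_{i'}$ for the last index $i'<i$ of the same type, and $\nu_i^-=\delta_1$ if there is none. The $\nu_i$ of each of the $2J$ types form a chain.

The choices are made in the order $K_1,a_1,K_2,a_2,\dots$. When $K_r$ is chosen, the finitely many $\nu_i$ of epochs at most $r-2$ are known. By amenability we can arrange that
\[\|g(\nu*u_{K_r})-\nu*u_{K_r}\|_1\le r^{-2}\qquad(g\in\Gamma_r)\]
whenever $\nu$ is one of these or is $\delta_1$. We then take $a_r$ so large that $|K_r|\le t_{a_r}^{1/200}$. Right convolution with a probability contracts $\ell^1$. So every $i$ of epoch $r$ has $\|g\beta_i-\beta_i\|_1\le r^{-2}$ for $g\in\Gamma_r$. Also, the support of $\beta_i$ has size at most $|K_r|\prod_{l\le i-J}t_l^2\le t_i^{1/100}$.

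For large $j$, let $i=i(j)$ be least with $t_i^2\ge2^{j+1}$. Since $2/1.05>1.9$, we have $2^j\ge t_i^{1.9}$. Apply Lemma \ref{sample} to $\beta_i,K_r,\Gamma_r$ with $L=2^j$, obtaining sets $V_j$ for $j\ge j_0$. Add one element to each $V_j$ so that their union is $G$. Then $|gV_j\setminus V_j|=o(2^j)$ for every $g$. Moreover, with $\kappa_i=\nu_i*\check\nu_i$, the operator
\[R_j=2^{-j}\A_{V_j}-\A_{\kappa_{i(j)}}\]
has norm at most $7\cdot2^{-j/16}$ on $L^2$ in every action. The one-point action shows that $2^{j-1}\le|V_j|\le2^{j+1}$, provided $j_0$ is large. Put
\[W_j=\{1\}\cup V_{j_0}\cup\dots\cup V_j.\]
Then $2^{j-1}\le|W_j|\le2^{j+2}$, and $\{W_j\}$ is a F\o lner sequence.

Consider the translation action on $G$ with counting measure. For $f\ge0$,
\[\sup_j|W_j|^{-1}\A_{W_j}f\le f+4\sup_i\A_{\kappa_i}f+4\sum_j|R_jf|.\]
Each $R_j$ has norm at most $3$ on $\ell^1$. By Riesz--Thorin, their norms on $\ell^p$ are summable for $1<p\le2$. Lemma \ref{rota}, applied to each type, now gives $p(W)=1$.

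Finally let $\tau\le1$, and let $y$ belong to the set in \eqref{min}, with index $j$. Since $1\in W_j$ and $y\in A$, we have $2^j\ge1/(4\tau)$. Also $2^{-j}\A_{V_j}1_A(y)\le4\tau$. So either $\A_{\kappa_{i(j)}}1_A(y)\le5\tau^{1/24}$ or $|R_j1_A(y)|>\tau^{1/24}$. By Lemma \ref{rota} and Chebyshev's inequality, such $y$ have measure at most
\[40J\tau^{1/24}+\tau^{-1/12}\sum_{2^j\ge1/(4\tau)}49\cdot2^{-j/8}=O(\tau^{1/24}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{exist} and \eqref{slow} with part (a) of Theorems \ref{thmT}, \ref{thmUup} and \ref{thmUlow}. For the last assertion pass to a tempered subsequence, which inherits \eqref{max} and \eqref{min}.
\end{proof}

\subsection{Filling, incompressible and tempered windows}
We check that, for window sequences, the hypotheses of \cite[Theorems 1.6, 1.8, 1.11, 1.14]{H} imply ours.

If $W$ is $C$-filling, then \cite[Lemma 3.1]{H} gives $|E|\le(\tau/C)|W_ME|$ for finite $d_{\tau,M}$-thin sets $E\subseteq G$. Apply this to $E=\{g\in F_N:gy\in A\}$ for a thin set $A$, integrate over $y$, and let $N\to\infty$. The result is \eqref{min} with $c=1$. For quasi-filling windows the same argument, one window at a time, gives $\alpha_n(t)\le t|W_n|^{-1+o(1)}$. Under the growth condition in \eqref{slow} this means $s(W)=1$.

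Now let $E$ be a finite subset of the set counted in \eqref{max}, with an index $n(g)$ for each $g\in E$. Examine the sets $W_{n(g)}g$ in order of decreasing index.

If $W$ is $C$-incompressible, keep a set when its center is not yet covered. The kept sets cover $E$ and, by the definition of incompressibility, have multiplicity at most $C$. So $|E|\le C|A|/\lambda$.

If $W$ is tempered with constant $C$, we recall the argument for the maximal inequality (compare \cite{L,W}). Keep $W_ng$ when it covers at least $\lambda|W_n|/2$ new points of $A$. The kept sets have total size at most $2|A|/\lambda$. Let $A_n$ be the part of $A$ first covered at index $n$. If $n(g)=n$, then $W_ng$ either meets a kept set of larger index or contains at least $\lambda|W_n|/2$ points of $A_n$. The first case accounts for at most $2C|A|/\lambda$ points $g$, and the second for at most $\sum_n2|A_n|/\lambda$.

Thus $p(W)=1$ in both cases. Quasi-incompressible windows are tempered: for large $n$ their definition gives $|w^{-1}W_n\setminus W_n|\le|W_n|/|W_{n-1}|$ for all $w\in W_{n-1}$.

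\subsection{Sparse windows in $\Z$}
For $W_n=\{0,1,2^r,\dots,n^r\}$, Bourgain's maximal theorem \cite{B} gives $p(W)=1$, so $U_*\ge h$. Along the powers of $2$, by contrast, every aperiodic system has sets of arbitrarily small measure whose ergodic averages have upper limit $1$ almost everywhere \cite{A}. By transference, $W_n=\{0,2,4,\dots,2^n\}$ has $p(W)=\infty$. For these windows some process has $U_*=0<h$.

\begin{proof}[Proof of Corollary \ref{powers}]
By Theorem \ref{thmT}, we must show that the power saving is equivalent to $s(W)=1$. If $X\subseteq\{1,\dots,n^r\}$ has no positive $r$-th power as a difference, then its image in $\Z/2n^r\Z$ shows that $|X|\le2n^r\alpha_n(1)$. So $s(W)>0$ implies a power saving.

For the converse we average over dilates, as in \cite{V}. Let $A$ be thin for $W_n$ with threshold $t=(n+2)^s$, where $s<1$ and $n$ is large. Put $L=\lfloor\sqrt{n/(4t)}\rfloor$ and let $1\le q\le n/L$. From the set of $i\in\{1,\dots,L^r\}$ with $(q^ri)\cdot y\in A$, delete those for which $(q^ri+q^rj^r)\cdot y\in A$ for some $1\le j\le L$. What remains has no positive $r$-th power as a difference. Integrating over $y$ gives
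\[\mu(A)\le O(L^{-rc})+\sum_{j=1}^L\mu\{y\in A:(qj)^r\cdot y\in A\}.\]
For fixed $j$, the sum of these measures over $q$ is at most $t\mu(A)$. So the average over $q$ of the last term is at most $2L^2t\mu(A)/n\le\mu(A)/2$. Hence $\mu(A)=O(L^{-rc})$, and $s(W)=1$.
\end{proof}

\subsection{Windows without a maximal inequality}\label{scheme}
All our counterexamples are limits of jointly stationary random configurations $x^{(0)},x^{(1)},\dots$. At stage $k$ we are given $\eps=\eps_k>0$. We produce $x^{(k)}$, a set $F_k$, and an event $\mathcal E_k$ depending on finitely many coordinates, with
\begin{equation}\label{stage}
\Pr\bigl(x^{(k)}(1)\ne x^{(k-1)}(1)\bigr)\le\eps,\qquad\Pr(x^{(k)}\notin\mathcal E_k)\le3\eps.
\end{equation}
The set $F_k$ can be as large and as invariant as we wish, so $\{F_k\}$ can be made a shape sequence. Take $\eps_k$ less than $2^{-k}$ divided by one plus the number of coordinates on which the earlier events depend. By Borel--Cantelli, $x^{(k)}$ converges to a stationary $x$, and almost surely $x\in\mathcal E_k$ for all large $k$.

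Very invariant sets of any asymptotically prescribed size are available, namely disjoint unions of right translates of one very invariant set.

\begin{proof}[Proof of Theorem \ref{thmUlow}(b)]
We plant every typical pattern along random translates of a set which violates \eqref{max}. This use of random translates goes back to Stein and Sawyer; see \cite{S}.

Let $x^{(0)}$ be fair coin tossing. Every $x^{(k)}$, and the limit, will be a factor of an i.i.d.\ field, hence ergodic. Fix positive numbers $p_k<p(W)$ tending to $p(W)$. At stage $k$ put $p=p_k$, and let $h'$ be the entropy of $x^{(k-1)}$.

Since \eqref{max} fails for every $C$, there are arbitrarily small $\lambda$ and nonempty finite sets $A,E$ with $|E|\ge\lambda^{-p}|A|$, such that each $g\in E$ has $|W_ng\cap A|\ge\lambda|W_n|$ for some $n$. (In a counterexample with constant $C$, replace $\lambda$ by $C^{-1/p}\lambda$.) For small $\lambda$ choose a very invariant $F=F_k$ whose size $m$ satisfies
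\[2^{(h'+2\eps)m}\le\lambda^{-p}\le2^{(h'+4\eps)m}.\]
There is a set $\Phi$ of at most $2^{(h'+\eps)m}$ patterns which contains $x^{(k-1)}(F)$ with probability at least $1-\eps$.

Split $A$ into $m^2$ classes, in each of which the sets $Fa$ are disjoint. Passing to one class and to a subset of $E$, we may assume that the sets $Fa$, $a\in A$, are disjoint, that $|E|\ge m^{-2}\lambda^{-p}|A|$, and that each $g\in E$ has $|W_ng\cap A|\ge m^{-2}\lambda|W_n|$ for some $n=n(g)$.

Declare each pair $(\varphi,t)\in\Phi\times G$ active with probability $m/|E|$, independently of everything else. An active pair claims the blocks $Fat$, $a\in A$, and proposes the symbol $\varphi(f)$ at $fat$. Obtain $x^{(k)}$ by accepting the proposal at every site claimed exactly once. A given site is claimed with probability at most $m^2|\Phi||A|/|E|\le m^42^{-\eps m}$.

Suppose $\varphi=x^{(k-1)}(F)\in\Phi$. With probability at least $1-e^{-m}$, some $(\varphi,t)$ with $t^{-1}\in E$ is active. Condition on the first such $t$ in a fixed order, and let $n=n(t^{-1})$. Each block $Fw$ with $w\in W_n\cap At$ is touched by another active pair with probability at most $m^52^{-\eps m}$. So, with probability tending to $1$ as $\lambda\to0$, at least half of these blocks receive $\varphi$. The unconditional probability that some site of $F$ is claimed also tends to $0$. If none is claimed, then $x^{(k)}(F)=\varphi$ and these repetitions are disjoint. Thus for small $\lambda$, \eqref{stage} holds for the event
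\[\mathcal E_k=\bigl\{N'_{k,n}\ge2^{-(h'+5\eps)m/p}|W_n|\text{ for some }n\le\max_{g\in E}n(g)\bigr\}.\]
By Fano's inequality the entropies of the $x^{(k)}$ converge to the entropy $h$ of $x$, and $h>0$ if $\sum\eps_k$ is small. Hence $U_*\le h/p(W)$ almost surely. Part (a) gives equality.
\end{proof}

\subsection{Windows with large thin sets}

\begin{lem}\label{encode}
Let $W$ be centralized and $\eta>0$. Let $d_i$ be thresholds and let $\ell_i\to\infty$, with $\log(1/\alpha(d_i))=o(\ell_i)$. Then there are $i(k)\to\infty$, a shape sequence with $m_k\sim\ell_{i(k)}$, and a process of entropy less than $\eta$, such that almost surely, for all large $k$,
\begin{equation}\label{few}
N_{k,n}\le d_{i(k)}(n)\quad\text{for some }n\in\dom d_{i(k)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be an infinite abelian subgroup commuting with the windows. It contains a strictly increasing sequence of finite symmetric sets $Y_j\ni1$ with $|Y_{j+1}|\le3|Y_j|$ and $|Y_j^6|\le6|Y_j|$. If $\Lambda$ has an element of infinite order, take intervals in the group it generates. Otherwise take finite subgroups $\Lambda_{l+1}=\langle\Lambda_l,z_l\rangle$, and interpolate between them by the sets $\Lambda_l\{z_l^{-t},\dots,z_l^t\}$.

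We follow the scheme of Section \ref{scheme}, with alphabet $\{0,1,2\}$, with $x^{(0)}\equiv0$, and with $\mathcal E_k$ the event \eqref{few}. We assume inductively that there is a finite $E_0\subseteq\Lambda$ such that $x^{(k-1)}$ has a zero in every right translate of $E_0$. Take $i$ large. Implied constants below may depend on $\eps$ and $E_0$, but not on $i$.

\emph{Colors.} Choose an action with a $d_i$-thin set $A$ of measure at least $\alpha(d_i)/2$, and independent random points $y_1,\dots,y_r$ of it, where $r=\lceil1/(\eps\mu(A))\rceil$. Then $\log r=o(\ell_i)$. Let $\chi(u)$ be the least $j$ with $uy_j\in A$, or $0$ if there is none. The coloring $\chi$ is stationary, and $\Pr(\chi(u)=0)\le\eps$. If $\chi(u)\ne0$, then
\begin{equation}\label{color}
\#\{w\in W_n:\chi(wu)=\chi(u)\}\le d_i(n)\quad\text{for some }n\in\dom d_i.
\end{equation}

\emph{Markers.} Let $Y$ be the first $Y_j$ of size at least $1+\log(r+1)$. Put $E_1=Y\cup E_0$ and $E=E_1\cup\{z\}$, where $z\in\Lambda\setminus E_1E_1^{-1}E_1$. Then $Ev=E$ forces $v=1$. Indeed, it gives $v\in E_1^{-1}E_1$, so $zv\notin E_1$ and $zv=z$. Put $E^+=EE^{-1}E$, which strictly contains $E$, and $R=(E^+)^{-1}E^+$. By commutativity, $|R|=O(\log r)$.

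Call each $u\in G$ a candidate with probability $q=\eps/|R|$, independently of everything else. A candidate $u$ is a \emph{marker} if $Ru$ contains no other candidate. The sets $E^+u$ of distinct markers are disjoint. Fix an injection of the set of colors into $\{1,2\}^E$. Obtain $x^{(k)}$ by writing, for each marker $u$, the code of $\chi(u)$ on $Eu$ and zeros on $(E^+\setminus E)u$. A site changes with probability at most $\eps$.

Suppose $x^{(k)}$ has no zero in $Ev$. Since $x^{(k-1)}$ had one there, $Ev$ meets $Eu$ for some marker $u$. Then $Ev\subseteq E^+u$, so $Ev\subseteq Eu$ and $v=u$. Thus the pattern on $Ev$ tells whether $v$ is a marker, and if so gives its color. It also follows that every right translate of $E^+$ contains a zero, which continues the induction.

\emph{The shape.} Let $S$ be the first $Y_j\supseteq Y$ of size at least $1/(q\eps)$. Then $|ES|=O(\log r)=o(\ell_i)$. For large $i=i(k)$ we can therefore take $F_k\supseteq ES$ very invariant, with $m_k/\ell_i$ as close to $1$ as we like. With probability at least $1-3\eps$, the set $S$ contains a candidate, its first candidate $u$ is a marker, and $\chi(u)\ne0$. In that case, for every repetition $w$, the point $uw$ is a marker of color $\chi(u)$. For $w\in W_n$ we have $uw=wu$, so \eqref{color} gives \eqref{few}. This proves \eqref{stage}.

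The limit satisfies $\Pr(x(1)\ne0)\le\sum\eps_k$. Some ergodic component satisfies this inequality as well as the almost sure conclusion. Its entropy is less than $\eta$ if $\sum\eps_k$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUup}(b)]
For each $i$ there are $\tau_i$ and $M_i$ such that $d_i=d_{\tau_i,M_i}$ has $\alpha(d_i)>i\tau_i^{1/i}$. In particular $\tau_i<i^{-i}$. Apply the lemma with $\ell_i=i^{-1/2}\log(1/\tau_i)$. Since $\log(1/\tau_{i(k)})/m_k\to\infty$, we get $U^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}(b)]
If $s(W)=1$, this follows from $T_*\ge h$. Otherwise let $s(W)<s<s'<1$. There are $n_i\to\infty$ such that $\alpha_{n_i}(t_i^s)>t_i^{-1/i}$, where $t_i=|W_{n_i+1}|$. Apply the lemma with $\ell_i=s'\log t_i$, and take the product of the resulting process with fair coin tossing. The product is ergodic, and $1\le h\le1+\eta$.

Almost surely, for large $k$ and $i=i(k)$, the first coordinate has at most $t_i^s$ repetitions in $W_{n_i}$. Given the first coordinate, each disjoint one is a repetition of the coins with probability $2^{-m_k}$. The numbers $t_i^s2^{-m_k}$ are exponentially small in $m_k$, hence summable. So $T_k\ge t_{i(k)}$ for all large $k$, and $T^*\ge1/s'$. Take $s'$ close to $s(W)$ and $\eta$ small.
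\end{proof}

\section{Upper bounds for return times and densities}\label{s3}

From now on a shape sequence and a process are fixed.

\subsection{Coding and prediction}
All our bounds come from one principle: the pattern on a block cannot often be confined to a short list, using a little advice and a slightly damaged copy of its surroundings. This extends the coding arguments of \cite{OW93,OW02,H}, where the list consists of nearby patterns.

\begin{defn}
Let $Q\subseteq G$ be finite. A \emph{predictor} on $Q$ of level $k$ and rate $a$ consists of
\begin{itemize}
\item a finite-valued measurable function $Z$ on $\Sigma^G$, the \emph{advice};
\item a list $\mathcal L(g,z,y)$ of at most $2^{am_k}$ elements of $\Sigma^{F_k}$, for each $g\in Q$, each value $z$ of $Z$, and each $\Sigma$-valued function $y$ defined on a subset of $Q$.
\end{itemize}
It \emph{$\delta$-predicts} $x$ at $g$ if $F_kg\subseteq Q$ and
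\[\Pr\bigl[(gx)(F_k)\in\mathcal L(g,Z(x),x(Q\setminus D))\bigr]\ge\tfrac12\]
for every random set $D\subseteq Q$ such that $\Pr(u\in D)\le\delta$ for all $u\notin F_kg$. Here $x$ is fixed and only $D$ is random.
\end{defn}

When we define predictors, a list that is too long is understood to be replaced by the empty list.

\begin{prop}\label{code}
Let $a<h$, $0<\delta\le1$ and $\sum\rho_k<\infty$, and let $\B_k\subseteq\Sigma^G$ be measurable. Suppose that for each large $k$, and all $N$ large in terms of $k$, there is a predictor on $Q=F_N$ of level $k$ and rate $a$ such that
\begin{enumerate}
\item its advice $Z_k$ has entropy $H(Z_k)\le\rho_k|Q|$;
\item it $\delta$-predicts each $x$ at all but at most $\rho_k|Q|$ of the points $g\in Q$ with $gx\in\B_k$.
\end{enumerate}
Then almost every $x$ lies in only finitely many $\B_k$.
\end{prop}

\begin{proof}
Suppose $\pi=P(\limsup\B_k)>0$. Fix $0<\theta<1/4$ with $a<(1-2\theta)h$, and let $0<\eta<1$. Partition $G$ into tiles $\Theta$, right translates of finitely many sets, each with $\E\bigl|I_\Theta-h|\Theta|\bigr|\le\eta|\Theta|$.

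Choose $L$ large enough that the hypothesis applies for $k\ge L$, that
\[\sum_{k\ge L}\rho_k\le\min(\eta,\pi/4),\qquad\sum_{k\ge L}2^{-\eta m_k}\le\eta,\]
and that for $k\ge L$ the tiles contained in any block $F_kg$ cover all but $\theta m_k$ of its points. Choose $M$ with $P(\bigcup_{k=L}^M\B_k)\ge3\pi/4$. Take $Q=F_N$ so large that the predictors of levels $L,\dots,M$ exist, that $H(x(Q))\ge(h-\eta)|Q|$, and that the tiles meeting $Q$ have total size at most $(1+\eta)|Q|$.

Let $E=E(x)$ be the set of $g\in Q$ at which $x$ is $\delta$-predicted at some level in $[L,M]$, and let $k(g)$ be the least such level. Then $\E|E|\ge\pi|Q|/2$.

\smallskip
\noindent\textbf{Step 1: selecting blocks.} We use a greedy selection as in \cite{W,H}. Examine the blocks $F_{k(g)}g$, $g\in E$, in order of decreasing level, breaking ties by a fixed order on $Q$. Keep a block if at most a $\theta$-fraction of it is covered by blocks kept earlier. Let $v$ be the sum of the sizes of the kept blocks, and let $Y_k$ be the union of those of level $k$.

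Let $g\in E$ have level $k$. Either $F_kg$ meets a kept block of higher level, or $|F_kg\cap Y_k|>\theta m_k$. By temperedness the first case occurs for at most $C_Fv$ points in all. The second occurs for at most $|Y_k|/\theta$ points of level $k$, since $\sum_g|F_kg\cap Y_k|=m_k|Y_k|$. Hence
\[|E|\le(C_F+1/\theta)v.\]
The \emph{core} of a kept block is the union of the tiles contained in it and in no block kept earlier. The cores are disjoint, and each fills at least a $(1-2\theta)$-fraction of its block. In particular $v\le2|Q|$.

\smallskip
\noindent\textbf{Step 2: erasing.} Mark each kept block independently with probability $\delta$, and let $D$ be the union of the cores of the marked blocks. Call a marked block $F_kg$ \emph{successful} if $(gx)(F_k)\in\mathcal L(g,Z_k(x),x(Q\setminus D))$.

Condition on $x$ and on a given block being marked. Since the cores are disjoint, each site outside that block lies in $D$ with probability at most $\delta$. So the block is successful with probability at least $1/2$. The expected total size $\sigma$ of the successful blocks therefore satisfies
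\begin{equation}\label{sigma}
\sigma\ge\frac{\delta\pi}{4(C_F+1/\theta)}|Q|.
\end{equation}

\smallskip
\noindent\textbf{Step 3: counting information.} Let $S$ record the pairs $(k,g)$ of the kept blocks, and whether each is unmarked, successful, or marked and unsuccessful. Since $v\le2|Q|$, the number of values of $S$ is at most
\[2^{2\eta|Q|}\prod_{k\ge L}(1+3\cdot2^{-\eta m_k})^{|Q|}\le2^{7\eta|Q|}.\]
The record $S$ determines $D$ and the union $D_1\subseteq D$ of the cores of the successful blocks. Put $y=x(Q\setminus D_1)$. Gibbs' inequality, applied for each value of $S$, gives
\[H(y\mid S)\le\E\sum_{\Theta\cap Q\ne\emptyset,\ \Theta\not\subseteq D_1}I_\Theta\le h\bigl((1+\eta)|Q|-(1-2\theta)\sigma\bigr)+2\eta|Q|.\]
From $S$, $y$ and $Z=(Z_L,\dots,Z_M)$ we can compute the list of every successful block. These blocks cover $D_1$, so $H(x(Q)\mid S,y,Z)\le a\sigma$. Adding $H(S)\le7\eta|Q|$ and $H(Z)\le\eta|Q|$, and comparing with $H(x(Q))\ge(h-\eta)|Q|$, we get
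\[\bigl((1-2\theta)h-a\bigr)\sigma\le(h+11)\eta|Q|.\]
For small $\eta$ this contradicts \eqref{sigma}.
\end{proof}

\subsection{Containers for thin sets}
If a pattern recurs too rarely, its occurrences form a very thin set. We show that such a set lies almost inside a moderately thin set with a short description. The proof adapts the graph container algorithm of Kleitman and Winston \cite{KW} to nested windows. Thinness of subsets of $G$ refers to the action by left translation, and $H_2$ is the binary entropy function.

\begin{lem}\label{container}
Let $Q\subseteq G$ be finite, $d$ a threshold and $\Delta\ge4$. There is a family $\mathcal C$ of at most $2^{H_2(2/\Delta)|Q|}$ subsets of $Q$, all $d$-thin, such that every $(d/\Delta)$-thin set $E\subseteq Q$ has $|E\setminus A|\le|Q|/\Delta$ for some $A\in\mathcal C$.
\end{lem}

\begin{proof}
Order $Q$. Given $E$, start with $A=Q$. As long as $A$ is not $d$-thin, let $u$ be its first element with $|W_nu\cap A|>d(n)$ for all $n\in\dom d$, and do the following.
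\begin{itemize}
\item If $u\notin E$, delete $u$ from $A$.
\item If $u\in E$, choose $n$ with $|W_nu\cap E|\le d(n)/\Delta$, and delete $W_nu\cap A$ from $A$.
\end{itemize}
Let $\mathcal C$ be the family of all possible final sets.

If a step of the second kind deletes $r$ points, then $r>d(n)\ge\Delta|W_nu\cap E|\ge\Delta$. It therefore deletes fewer than $r/\Delta$ points of $E$. Hence $|E\setminus A|\le|Q|/\Delta$ at the end.

The run can be reconstructed, without knowing $E$, from the numbers $r_1,r_2,\dots$ of points deleted at each step. Indeed, the current set $A$ determines whether to stop, and determines $u$. A step is of the first kind exactly when $r_i=1$. Otherwise $r_i$ determines the deleted set, because the sets $W_nu\cap A$ are nested.

Lay out consecutive intervals of lengths $r_1,r_2,\dots$ in $\{1,\dots,|Q|\}$. The run is determined by the set of endpoints of the intervals of length greater than $1$. This set has at most $2|Q|/\Delta$ elements, which gives the bound on $|\mathcal C|$.
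\end{proof}

\begin{lem}\label{corr}
If $\alpha(d)<\rho$, then for large $N$ every $d$-thin subset of $F_N$ has size at most $\rho|F_N|$.
\end{lem}

\begin{proof}
The indicators of $d$-thin subsets of $G$ form a closed invariant set $Y\subseteq\{0,1\}^G$, in which $\{y:y(1)=1\}$ is $d$-thin. Suppose that $A_N\subseteq F_N$ were counterexamples for infinitely many $N$. A weak limit of the measures $|F_N|^{-1}\sum_{g\in F_N}\delta_{g1_{A_N}}$ would be an invariant probability on $Y$ giving this set measure at least $\rho$.
\end{proof}

\begin{prop}\label{upper}
Let $c,\eps>0$, and let $d_k$ be thresholds with $\alpha(d_k)\le2^{-cm_k}$ for large $k$. Then almost surely, for all large $k$,
\[N_{k,n}>2^{-(h+\eps)m_k}d_k(n)\quad\text{for all }n\in\dom d_k.\]
\end{prop}

\begin{proof}
Let $\eta=\min(c,\eps)/4$, and let $\Phi_k$ be the set of $F_k$-patterns of probability at least $2^{-(h+\eta)m_k}$. Then $|\Phi_k|\le2^{(h+\eta)m_k}$, and almost surely $x(F_k)\in\Phi_k$ for large $k$. Let $\B_k$ be the event that $x(F_k)\in\Phi_k$ and the asserted inequality fails.

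Fix a large $k$. Write $m=m_k$ and $\Delta=2^{(h+\eps)m}$, and let $Q=F_N$ with $N$ large. For each $\varphi\in\Phi_k$ the set
\[E_\varphi=\{g\in Q:gx\in\B_k,\ (gx)(F_k)=\varphi\}\]
is $(d_k/\Delta)$-thin, because $|W_ng\cap E_\varphi|\le N_{k,n}(gx)$ for $g\in E_\varphi$. Choose $A_\varphi\in\mathcal C$ for it by Lemma \ref{container}. By Lemma \ref{corr}, $|A_\varphi|\le2\cdot2^{-cm}|Q|$.

Take the advice to be $Z=(A_\varphi)_{\varphi\in\Phi_k}$. For large $k$,
\[H(Z)\le|\Phi_k|H_2(2/\Delta)|Q|\le2^{-\eta m}|Q|.\]
Take the rate $a=h-c/2$, and let the list at $g$ be $\{\varphi:g\in A_\varphi\}$. It depends only on the advice. The lengths of these lists sum to at most $2\cdot2^{(h+\eta-c)m}|Q|$, so at most $2\cdot2^{-\eta m}|Q|$ of them are too long.

Prediction at a point $g$ with $gx\in\B_k$ can fail in only two other ways. First, $g$ may lie in some $E_\varphi\setminus A_\varphi$, which happens for at most $|\Phi_k||Q|/\Delta\le2^{-\eta m}|Q|$ points. Second, we may have $F_kg\not\subseteq Q$, which happens for $o(|Q|)$ points as $N\to\infty$. So Proposition \ref{code} applies with $\delta=1$ and $\rho_k=4\cdot2^{-\eta m_k}$.
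\end{proof}

\subsection{The upper bounds for $U^*$ and $T^*$}

\begin{proof}[Proof of Theorem \ref{thmUup}(a)]
Fix $\eps>0$. Choose $M_k$ so that, outside an event of probability $2^{-k}$, if the inequality $N_{k,n}\le2^{-(h+2\eps)m_k}|W_n|$ holds for some $n$, then it holds for some $n\le M_k$. By \eqref{min}, Proposition \ref{upper} applies to $d_k=d_{\tau_k,M_k}$ with $\tau_k=2^{-\eps m_k}$. Together with Borel--Cantelli it gives $U^*\le h+2\eps$ almost surely.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmT}(a)]
Let $s$ and $c$ be as in the definition of $s(W)$. Let $b>h/s$ and $0<\eps<sb-h$. For large $k$, let $n=n(k)$ be the last index with $|W_n|\le2^{bm_k}$. Then
\[\alpha_n(2^{sbm_k})\le\alpha_n(|W_{n+1}|^s)\le2^{-cbm_k}.\]
By Proposition \ref{upper}, almost surely $N_{k,n}>2^{(sb-h-\eps)m_k}>m_k^2$ for large $k$. At most $m_k^2$ repetitions overlap, so $T_k\le2^{bm_k}$. Let $b\downarrow h/s$ and $s\to s(W)$.
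\end{proof}

\section{Lower bounds for return times and densities}\label{s4}

The predictors in this section use no advice.

\subsection{The lower bounds for $U_*$ and $T_*$}
A maximal inequality says that few patterns can be frequent in the windows around a typical point. Being frequent survives a little erasure, so these patterns can serve as a list.

\begin{prop}\label{lower}
Let $\mathcal N_k$ be sets of indices. Suppose that \eqref{max} holds with $n$ restricted to $\mathcal N_k$, with $C$ and $p$ independent of $k$. If $0<b<h/p$, then almost surely, for all large $k$, we have $N'_{k,n}<2^{-bm_k}|W_n|$ for all $n\in\mathcal N_k$.
\end{prop}

\begin{proof}
Discarding events of probability $2^{-k}$, we may assume that each $\mathcal N_k$ is finite. Let $\B_k$ be the event that the conclusion fails at $k$. Write $F=F_k$, $m=m_k$ and $\lambda=2^{-bm}$. Put $\gamma=(h-bp)/3$ and $a=bp+2\gamma<h$. Choose $0<\theta<1/2$ with $H_2(\theta)+\theta\log|\Sigma|\le\gamma$, and put $\delta=\theta/4$.

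Let $y$ be defined on a subset of $Q$. Say that $u\in Q$ \emph{matches} $\varphi\in\Sigma^F$ if $y(fu)$ is defined and equal to $\varphi(f)$ for all but at most $\theta m$ of the $f\in F$. The list at $g$ consists of the $\varphi$ which, for some $n\in\mathcal N_k$, are matched by at least $\lambda|W_n|/2$ points of $W_ng$.

Fix $x$, and let $A_\varphi$ be the set of $u\in Q$ at which $(ux)(F)$ differs from $\varphi$ in at most $\theta m$ places. Then $\sum_\varphi|A_\varphi|\le2^{\gamma m}|Q|$. Whenever $y$ is a restriction of $x$, the list at $g$ is contained in
\[\mathcal L^+(g)=\{\varphi:|W_ng\cap A_\varphi|\ge\lambda|W_n|/2\text{ for some }n\in\mathcal N_k\}.\]
The maximal inequality gives $\sum_g|\mathcal L^+(g)|\le C(2/\lambda)^p2^{\gamma m}|Q|$. Thus $|\mathcal L^+(g)|\le2^{am}$ for all but $C2^p2^{-\gamma m}|Q|$ points $g$. Also, all but $o(|Q|)$ points $g\in Q$ have $W_ng\cup FW_ng\subseteq Q$ for every $n\in\mathcal N_k$.

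Let $g$ have both properties, and let $gx\in\B_k$. For some $n\in\mathcal N_k$, at least $\lambda|W_n|$ blocks $Fwg$, $w\in W_n$, are disjoint from $Fg$ and carry the pattern $(gx)(F)$. Let $D$ be as in the definition of prediction. Each of these blocks has more than $\theta m$ points in $D$ with probability at most $\delta/\theta=1/4$. So with probability at least $1/2$, at least half of them still match, and $(gx)(F)$ is on the list. Proposition \ref{code} completes the proof.
\end{proof}

Taking $\mathcal N_k=\mathbb N$ and letting $p\downarrow p(W)$ proves Theorem \ref{thmUlow}(a). The cases $h=0$ and $p(W)=\infty$ are trivial.

A single window satisfies \eqref{max} with $C=p=1$. Take $\mathcal N_k$ to consist of the last $n$ with $|W_n|\le2^{bm_k}$. The proposition gives $N'_{k,n}=0$ for large $k$. This recovers Hochman's bound $T_*\ge h$ and completes the proof of Theorem \ref{thmT}(a).

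\subsection{Overlapping repetitions}
We use Shearer's inequality \cite{C}: if each of a finite family of random variables belongs to at least $r$ of some given subfamilies, then $r$ times their joint entropy is at most the sum of the entropies of the subfamilies.

\begin{proof}[Proof of Theorem \ref{overlap}]
Choose a finite set $K\ni1$ with $H(x(K))\le1.1h|K|$. Write $F=F_k$ and $m=m_k$. Let $\Psi_k$ be the set of patterns $x(F)$ for which
\[\sum_{f:\,Kf\subseteq F}I_K(fx)\le1.2h|K|m.\]
By the ergodic theorem, almost surely $x(F_k)\in\Psi_k$ for large $k$. Let $J$ be the union of the finite conjugacy classes which meet $KK^{-1}$. It is a finite set.

\smallskip
\noindent\textbf{Step 1: conjugates.} We claim that, uniformly in $w\notin J$,
\begin{equation}\label{conj}
\#\{u\in F:uwu^{-1}\in KK^{-1}\}=o(m).
\end{equation}
If $s\in KK^{-1}$ is conjugate to $w$, then its centralizer $C(s)$ has infinite index, and $\{u:uwu^{-1}=s\}$ is a coset $C(s)u_0$. Take $t_1,\dots,t_r$ in distinct left cosets of $C(s)$. The sets $t_iC(s)u_0$ are disjoint, and each meets $F$ in at least $|F\cap C(s)u_0|-|t_iF\setminus F|$ points. So $|F\cap C(s)u_0|\le m/r+o(m)$, uniformly in $u_0$. Since $r$ is arbitrary, \eqref{conj} follows.

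\smallskip
\noindent\textbf{Step 2: counting patterns.} Put $\theta=0.1h/\log|\Sigma|$. Let $w\notin J$, and let $\psi$ be a $\Sigma$-valued function defined at all but at most $\theta m$ points of $Fw\setminus F$. Let $\mathcal L(w,\psi)$ be the set of $\varphi\in\Psi_k$ such that, for $u\in F$,
\[\varphi(u)=\varphi(uw)\ \text{ if }uw\in F,\qquad\varphi(u)=\psi(uw)\ \text{ if }uw\in\dom\psi.\]
We claim that $\log|\mathcal L(w,\psi)|\le0.7hm+o(m)$, uniformly in $w$ and $\psi$.

Assume the set is nonempty, and let $\varphi$ be uniformly distributed on it. Let $F'$ be the set of $u$ with $KK^{-1}u\subseteq F$, $KK^{-1}uw\subseteq F$ and $uwu^{-1}\notin KK^{-1}$. For $u\in F'$, the set $K^{-1}u\cup K^{-1}uw$ has $2|K|$ elements. For each element $f$ of it, $Kf\subseteq F$ and $\varphi(Kf)$ determines $\varphi(u)$. The inequalities of Shearer and Gibbs, with the definition of $\Psi_k$, give
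\[2|K|\,H(\varphi(F'))\le\sum_{f:\,Kf\subseteq F}H(\varphi(Kf))\le1.2h|K|m.\]
By \eqref{conj} and the F\o lner property, only $o(m)$ points $u\in F\setminus F'$ have $uw\in F$. At the points with $uw\notin F$, the value $\varphi(u)$ is prescribed, with at most $\theta m$ exceptions. Hence $H(\varphi)\le0.6hm+(\theta m+o(m))\log|\Sigma|$, as claimed.

\smallskip
\noindent\textbf{Step 3: repetitions outside $J$.} Let $\Gamma_k$ be the union of $F^{-1}F$ with the first $m$ elements of an enumeration of $G$. Let $\B_k$ be the event that $x(F)$ lies in $\Psi_k$ and has a repetition in $\Gamma_k\setminus J$.

Given $y$, $g$ and $w\in\Gamma_k\setminus J$, put $\psi_w(v)=y(vg)$ for those $v\in Fw\setminus F$ where this is defined. The list at $g$ is the union of the sets $\mathcal L(w,\psi_w)$ over those $w$ for which at most $\theta m$ values are missing. Since $|\Gamma_k|\le m^2+m$, its length is at most $2^{0.8hm}$ for large $k$.

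Suppose that $gx\in\B_k$, with repetition $w$, and that $F\Gamma_kg\subseteq Q$. The set $(Fw\setminus F)g$ is disjoint from $Fg$. So with $\delta=\theta/2$, it has at most $\theta m$ points in $D$ with probability at least $1/2$, and then $(gx)(F)$ is on the list. By Proposition \ref{code}, almost surely all repetitions in $\Gamma_k$ lie in $J$ once $k$ is large. A period is a repetition for every $k$ and eventually lies in $\Gamma_k$. So all periods lie in $J$.

\smallskip
\noindent\textbf{Step 4: repetitions in $J$.} The action $f(x,w)=(fx,fwf^{-1})$ on $\Sigma^G\times J$ preserves the product of $P$ and the uniform measure. Let $A=\{(x,w):x(w)\ne x(1)\}$. Then $f(x,w)\in A$ if and only if $x(fw)\ne x(f)$. So the orbit of $(x,w)$ meets $A$ exactly when $wx\ne x$.

The conditional expectation of $1_A$ on the invariant sets is positive almost everywhere on $\bigcup_ff^{-1}A$. Apply the pointwise ergodic theorem. For almost every $x$ and each $w\in J$ with $wx\ne x$, it gives, for all large $k$, some $f\in F_k$ with $x(fw)\ne x(f)$. Such a $w$ is eventually not a repetition. Since $J$ is finite, the theorem follows.
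\end{proof}

\section{Open questions}\label{s5}

Our conditions for the upper bounds are sufficient in every amenable group, but we have shown them to be necessary only for centralized windows.

\begin{question}
Do Theorems \ref{thmT}(b) and \ref{thmUup}(b) hold for all window sequences?
\end{question}

Corollary \ref{powers} concerns one window at a time. By Theorem \ref{thmUup}, the uniform density theorem along the squares is equivalent to a positive answer to the following.

\begin{question}
Do the windows $\{0,1,4,\dots,n^2\}$ satisfy a minimal inequality?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} M. Akcoglu, A. Bellow, R. L. Jones, V. Losert, K. Reinhold-Larsson and M. Wierdl, \emph{The strong sweeping out property for lacunary sequences, Riemann sums, convolution powers, and related matters}, Ergodic Theory Dynam. Systems 16 (1996), 207--253.

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

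\bibitem{CXZ} U. Chakraborty, R. Xia and J. Zacharias, \emph{Ergodic average dominance for unimodular amenable groups}, arXiv:2512.12894.

\bibitem{C} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem{DHZ} T. Downarowicz, D. Huczek and G. Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. 747 (2019), 277--298.

\bibitem{F} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi and I. Z. Ruzsa, \emph{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{H} M. Hochman, \emph{Return times, recurrence densities and entropy for actions of some discrete amenable groups}, J. Anal. Math. 100 (2006), 1--51. Numbering as in arXiv:math/0601437.

\bibitem{K} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975), 1031--1037.

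\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{L} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. 146 (2001), 259--295.

\bibitem{M} T. Meyerovitch, \emph{Positive sofic entropy implies finite stabilizer}, Entropy 18 (2016), article 263.

\bibitem{O1} OpenAI, \emph{A power saving for square-difference-free sets}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint, October 2026, github.com/openai/math.

\bibitem{OW93} D. Ornstein and B. Weiss, \emph{Entropy and data compression schemes}, IEEE Trans. Inform. Theory 39 (1993), 78--83.

\bibitem{OW02} D. Ornstein and B. Weiss, \emph{Entropy and recurrence rates for stationary random fields}, IEEE Trans. Inform. Theory 48 (2002), 1694--1697.

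\bibitem{R} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{S} S. Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. 84 (1966), 157--174.

\bibitem{V} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\bibitem{W} B. Weiss, \emph{Actions of amenable groups}, in Topics in Dynamics and Ergodic Theory, London Math. Soc. Lecture Note Ser. 310 (2003), 226--262.

\bibitem{WZ} A. D. Wyner and J. Ziv, \emph{Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression}, IEEE Trans. Inform. Theory 35 (1989), 1250--1258.

\end{thebibliography}

\end{document}
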